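\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Bc}{\overline{B}}
\newcommand{\capa}{\operatorname{cap}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{The quasiregular fast escaping set without Picard's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergweiler, Drasin and Fletcher proved that the fast escaping set of a
quasiregular mapping of transcendental type is non-empty, that it has no bounded
component, and that its three usual definitions agree. Their arguments rest on
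the quasiregular versions of the theorems of Picard and Montel. We give short
proofs in which both theorems are replaced by a single capacity estimate, and the
topology is reduced to one lemma.
\end{abstract}

\maketitle

\section{Introduction}

Many results on the iteration of entire functions have counterparts for
quasiregular mappings $f\colon\R^m\to\R^m$, $m\geq 2$; the little that we need
about these mappings is listed in section~\ref{quasi}. One such result is
Eremenko's theorem~\cite{E} that the escaping set
\[ I(f)=\{x\colon f^n(x)\to\infty\} \]
of a transcendental entire function is non-empty. Bergweiler and
Hinkkanen~\cite{BH} singled out the subset $A(f)$ of points which escape at the
maximal rate, and Rippon and Stallard~\cite{RS1,RS} showed that its components are
unbounded; see~\cite{BR} for a survey. For quasiregular mappings, $I(f)$ was
studied by Bergweiler, Fletcher, Langley and Meyer~\cite{BFLM}, and $A(f)$ by
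Bergweiler, Drasin and Fletcher~\cite{BDF}. Our purpose is to give a simpler proof
of the main results of~\cite{BDF}.

Let $B(r)$, $\Bc(r)$ and $S(r)$ be the open ball, the closed ball and the sphere
of radius $r$ about~$0$, and let $\N=\{1,2,\dots\}$. If $E\subset\R^m$ is bounded,
then $\R^m\setminus E$ has exactly one unbounded component. The complement of this
component is the \emph{topological hull} $T(E)$. We put
\[ T_n(R)=T(f^n(B(R))),\qquad n\geq 0, \]
and call $R>0$ \emph{admissible} if each ball is contained in $T_n(R)$ for all
large~$n$. For a mapping of transcendental type every large $R$ is admissible. This
is known from~\cite{BFLM}, but we do not assume it; it is part of
Theorem~\ref{cover} below.

\begin{definition}
The \emph{fast escaping set} of a quasiregular mapping $f\colon\R^m\to\R^m$ of
transcendental type is
\begin{equation}\label{defA}
A(f)=\{x\in\R^m\colon \exists L\in\N\;\forall n\in\N\colon
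f^{n+L}(x)\notin T_n(R)\},
\end{equation}
where $R$ is admissible.
\end{definition}

The next three theorems are those with the same numbers in~\cite{BDF}. The
principal one is the following.

\begin{theorem}\label{main}
For every quasiregular mapping $f\colon\R^m\to\R^m$ of transcendental type, the
set $A(f)$ is non-empty and has no bounded component.
\end{theorem}

Write $M(r,f)=\max_{|x|=r}|f(x)|$ and let $M^n(\cdot,f)$ be the $n$th iterate of
$M(\cdot,f)$. The other two customary definitions of the fast escaping set are
\begin{align*}
A_1(f)&=\{x\in\R^m\colon \exists L\in\N\;\forall n\in\N\colon
|f^{n+L}(x)|>M(R,f^n)\},\\
A_2(f)&=\{x\in\R^m\colon \exists L\in\N\;\forall n\in\N\colon
|f^{n+L}(x)|\geq M^n(R,f)\}.
\end{align*}

\begin{theorem}\label{agree}
For $f$ as in Theorem~\ref{main}, the sets $A(f)$, $A_1(f)$ and $A_2(f)$ are equal,
and they do not depend on the choice of the admissible radius~$R$.
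\end{theorem}

This follows from a lower bound for the hulls.

\begin{theorem}\label{cover}
For $f$ as in Theorem~\ref{main} and $0<\eta<1$, there is $R_1>0$ such that every
$R>R_1$ is admissible and satisfies
\[ \Bc(M^n(\eta R,f))\subset T_n(R),\qquad n\in\N. \]
\end{theorem}

The proofs in~\cite{BDF} depend on Miniowitz's Montel theorem~\cite{Miniowitz},
and through it on Rickman's Picard theorem~\cite{Rickman80}, a deep result even
with its most recent proofs~\cite{BPC}. These theorems enter twice. They give the
Bohr-type lemma \cite[Lemma~4.1]{BFLM} behind the existence of admissible radii,
and hence behind Theorem~\ref{main}. They also give the covering of annuli
\cite[Proposition~5.1]{BDF} behind Theorems~\ref{agree} and~\ref{cover}.

Our main point is that neither theorem is needed. A hull is large as soon as it
contains one large sphere. If the image of a ball contains no large sphere, then a
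value is omitted on \emph{every} large sphere. The earlier proofs keep finitely
many of these values, and so require a Picard theorem. We keep all of them, and
then the capacity inequality and one integration in polar coordinates suffice
(Proposition~\ref{sphere}). This one estimate takes over the role of both covering
results.

The topological part also becomes shorter. Non-emptiness of $A(f)$ comes from a
limit of maximum modulus points of the iterates, and the rest from
Lemma~\ref{top}. We do not have to pull back boundaries of hulls, to work with
continua through~$\infty$, or to prove first that $A(f)$ is completely invariant.

Several of the ideas are borrowed. The use of a Bohr-type covering theorem to
produce escaping points is due to Dom\'inguez~\cite{Dom}. Bounding a capacity from
below on concentric spheres is a classical device, see Gehring~\cite{G} and, for
omitted values of quasiregular mappings, Martio, Rickman and
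V\"ais\"al\"a~\cite{MRV2}. The proof of Lemma~\ref{top} adapts Rippon and
Stallard's second proof of \cite[Theorem~1.1]{RS} in the plane; parts (i) and (iii)
correspond to \cite[Lemma~3.2]{BFLM} and \cite[Proposition~2.4]{BDF}.
Lemma~\ref{growth} and the rescaling and degree argument for it are due to
Bergweiler \cite[Lemmas~3.3 and~3.4]{B}; we include a proof, arranged so that no
value distribution theory is used. The steps from Proposition~\ref{sphere} to
Theorems~\ref{cover} and~\ref{agree} follow \cite{BDF} and
\cite[Section~2]{RS}. The separate results of~\cite{BDF} on spiders' webs and on
the non-convexity of $\log M(r,f)$ are not considered here.

Section~\ref{prelim} states the standard facts that we quote and proves the
topological lemma. Theorem~\ref{main} is proved in section~\ref{proofmain}, and
Theorems~\ref{agree} and~\ref{cover} in section~\ref{proofcover}.

\section{Preliminaries}\label{prelim}

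\subsection{Quasiregular maps}\label{quasi}
A continuous mapping $f\in W^{1,m}_{\mathrm{loc}}(D,\R^m)$ on a domain
$D\subset\R^m$ is \emph{$K$-quasiregular} if
\[ K^{-1}\max_{|h|=1}|f'(x)h|^m\leq \det f'(x)\leq K\min_{|h|=1}|f'(x)h|^m \]
almost everywhere, and \emph{quasiregular} if this holds for some $K\geq1$. When
$D=\R^m$, it is of \emph{transcendental type} if it has no limit, finite or
infinite, at~$\infty$.

For $G\subset\R^m$ open and $C\subset G$ compact, let
\[ \capa(G,C)=\inf\left\{\int_{\R^m}|\nabla u|^m\,dx\colon
u\in C_0^\infty(G),\ u\geq 0,\ u\geq1\text{ on }C\right\}. \]
This \emph{capacity} is finite, and a change of variables shows that
$\capa(rG,rC)=\capa(G,C)$ for $r>0$.

We use three facts from the foundations of the theory. The first two go back to
Reshetnyak and the third to Martio, Rickman and V\"ais\"al\"a~\cite{MRV1}.

\begin{itemize}
\item[(Q1)] A non-constant quasiregular mapping $f\colon D\to\R^m$ is open and
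discrete. If $\Bc(r)\subset D$ and $y\notin f(S(r))$, then the topological degree
$\deg(f,B(r),y)$ is the sum of the local indices of $f$ at the points of
$f^{-1}(y)\cap B(r)$, and each index is a positive integer
\cite[Section~I.4]{Rickman}.
\item[(Q2)] A uniformly bounded sequence of $K$-quasiregular mappings on a domain
has a subsequence which converges locally uniformly to a quasiregular, possibly
constant, mapping \cite[Corollary~III.2.7 and Theorem~VI.8.6]{Rickman}.
\item[(Q3)] If $f$ is non-constant and $K$-quasiregular on a domain $G$, and
$C\subset G$ is compact, then $\capa(f(G),f(C))\leq K\capa(G,C)$
\cite[Theorem~II.10.10]{Rickman}.
\end{itemize}

A continuous open mapping $f\colon\R^m\to\R^m$ obeys the maximum principle, so
$M(r,f)$ increases with $r$ and $f(B(r))\subset B(M(r,f))$.

We also use the fact that there is $c_m>0$ such that
\begin{equation}\label{morrey}
\int_{S(t)}|\nabla u|^m\,d\sigma\geq
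\frac{c_m}{t}\Bigl(\max_{S(t)}u-\min_{S(t)}u\Bigr)^m
\end{equation}
for $u\in C^1(\R^m)$ and $t>0$, where $\sigma$ is surface measure. For $t=1$ this
is Morrey's inequality on the unit sphere, whose dimension $m-1$ is less than the
exponent~$m$. The general case follows by scaling.

\subsection{A topological lemma}
The hull of a bounded open set is bounded and open, and we have $T(B(r))=B(r)$ and
$T(S(r))=\Bc(r)$. For bounded sets $E$ and $F$,
\begin{equation}\label{hull}
E\subset T(F)\quad\text{implies}\quad T(E)\subset T(F),
\end{equation}
because $\R^m\setminus T(F)$ is then an unbounded connected set which misses~$E$.

Let $\U$ be the class of closed subsets of $\R^m$ which have no bounded component.
It contains the empty set, and it contains $\R^m\setminus T(V)$ whenever $V$ is
bounded and open.

\begin{lemma}\label{top}
Let $g\colon\R^m\to\R^m$ be continuous and open. Then:
\begin{enumerate}
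\item if $X\in\U$, then $g^{-1}(X)\in\U$;
\item if $X_1\supset X_2\supset\cdots$ belong to $\U$, then so does
$\bigcap_n X_n$;
\item if $V$ is bounded and open, then $g(T(V))\subset T(g(V))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A closed set $X$ belongs to $\U$ if and only if
\begin{equation}\label{test}
X\cap V\neq\emptyset\ \text{ implies }\ X\cap\partial V\neq\emptyset,
\quad\text{for every bounded open set }V.
\end{equation}
Indeed, an unbounded connected set which meets $V$ meets $\partial V$. Conversely,
suppose that a component $C$ of $X$ lies in $B(r)$. Then $C$ is a component of the
compact space $X\cap\Bc(r)$, so it is the intersection of the open-and-closed
subsets of this space which contain it \cite[Theorem~6.1.23]{Eng}. By compactness
one of these subsets, say $P$, misses $S(r)$. Then $P$ is compact and
$X\setminus P$ is closed, so \eqref{test} fails for a small
$\varepsilon$-neighbourhood $V$ of~$P$.

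Now let $V$ be bounded and open. For (i), if $V$ meets $g^{-1}(X)$, then $X$ meets
the bounded open set $g(V)$. Hence $X$ meets
$\partial g(V)=g(\overline V)\setminus g(V)\subset g(\partial V)$, that is,
$g^{-1}(X)$ meets $\partial V$.

For (ii), if $V$ meets $\bigcap_n X_n$, then the decreasing compact sets
$X_n\cap\partial V$ are non-empty and so have a common point.

For (iii), the set $g^{-1}(\R^m\setminus T(g(V)))$ misses $V$, and by (i) its
components are unbounded. It therefore misses $T(V)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

Only the continuity and openness of $f$ are used in this section. We first note
three inclusions which hold for all radii, admissible or not.
Lemma~\ref{top}~(iii), with $g=f^n$ and $V=f^k(B(R))$, gives
\begin{equation}\label{forward}
f^n(T_k(R))\subset T_{n+k}(R),
\end{equation}
and thus, by \eqref{hull},
\begin{equation}\label{shift}
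T_n(R')\subset T_{n+k}(R)\quad\text{if }B(R')\subset T_k(R).
\end{equation}
The maximum principle and \eqref{hull} give
\begin{equation}\label{upper}
T_n(R)\subset B(M(R,f^n))\subset B(M^n(R,f)).
\end{equation}

Let $R$ be admissible and put
\[ X_n=f^{-n}(\R^m\setminus T_n(R)),\qquad X=\bigcap_{n\in\N}X_n,
\qquad\text{so that}\qquad A(f)=\bigcup_{L\in\N}f^{-L}(X). \]
The sets $X_n$ decrease, by \eqref{forward}. Lemma~\ref{top} shows in turn that
$X_n$, $X$ and $f^{-L}(X)$ belong to~$\U$. Hence each point of $A(f)$ lies in an
unbounded connected subset of $A(f)$.

By \eqref{upper}, a point of $S(R)$ at which $|f^n|$ equals $M(R,f^n)$ belongs to
$X_n$. The decreasing compact sets $X_n\cap S(R)$ therefore have a common
point~$x$. Choose $L\in\N$ with $B(R)\subset T_L(R)$. For every $n\in\N$ the point
$f^{n+L}(x)$ lies outside $T_{n+L}(R)$, which contains $T_n(R)$ by \eqref{shift}.
Thus $x\in A(f)$. \qed

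\section{Proof of Theorems \ref{agree} and \ref{cover}}\label{proofcover}

In this section $f\colon\R^m\to\R^m$ is $K$-quasiregular and of transcendental
type, and we abbreviate $M(r,f)$ to $M(r)$.

\begin{lemma}\label{growth}
Let $\lambda>1$. Then $M(\lambda r)/M(r)\to\infty$ and $M(r)/r\to\infty$ as
$r\to\infty$.
\end{lemma}

\begin{proof}
First, $M(r)\to\infty$. Otherwise (Q2) would make a subsequence of the mappings
$x\mapsto f(kx)$ equicontinuous at $0$, and $f$ would be constant.

Suppose that $M(\lambda r_k)/M(r_k)$ is bounded for some increasing sequence
$r_k\to\infty$. By (Q2) we may assume that the mappings
\[ g_k(x)=f(r_kx)/M(r_k) \]
converge locally uniformly in $B(\lambda)$ to a quasiregular mapping~$g$. Since
$g(0)=0$ and $M(1,g)=1$, the limit is non-constant and hence discrete. So there
are $t\in(0,1)$ and $\delta>0$ with $|g|\geq2\delta$ on $S(t)$, and we may assume
that $|g_k-g|<\delta$ on $S(t)$ for all~$k$.

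Let $|y|\leq\delta M(r_k)$ and $j\geq k$. On $S(t)$ we have
$|g_j-y/M(r_j)-g|<|g|$, so the homotopy invariance of the degree gives
\[ \deg(f,B(tr_j),y)=\deg\bigl(g_j-y/M(r_j),B(t),0\bigr)=\deg(g,B(t),0). \]
The right side does not depend on~$j$. By (Q1), all preimages of $y$ therefore lie
in $B(tr_k)$. In other words, $|f(x)|>\delta M(r_k)$ whenever $|x|\geq tr_k$. As
$k$ is arbitrary, $f(x)\to\infty$ as $x\to\infty$, which contradicts our
hypothesis.

This proves the first assertion. In particular $M(2r)/(2r)\geq 2M(r)/r$ for all
large $r$, and the second assertion follows because $M$ is increasing.
\end{proof}

\begin{proposition}\label{sphere}
Let $\alpha>1$. If $r$ is large enough, then $f(B(\alpha r))$ contains a sphere
$S(t)$ with $t>\alpha M(r)$.
\end{proposition}

\begin{proof}
Fix $\lambda\in(1,\alpha)$, let $r$ be so large that $M(\lambda r)>\alpha M(r)$,
and put $G=B(\alpha r)$ and $C=\Bc(\lambda r)$. Suppose that $f(G)$ contains no
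such sphere. Then each sphere $S(t)$ with
\[ \alpha M(r)<t<M(\lambda r) \]
has a point outside $f(G)$. It also meets the connected set $f(C)$, since
$|f(0)|<t<M(\lambda r)$. So any $u\in C_0^\infty(f(G))$ with $u\geq1$ on $f(C)$
oscillates by at least $1$ on each of these spheres, and \eqref{morrey} yields
\[ \int_{\R^m}|\nabla u|^m\,dx\geq
\int_{\alpha M(r)}^{M(\lambda r)}\frac{c_m}{t}\,dt
=c_m\log\frac{M(\lambda r)}{\alpha M(r)}. \]
Taking the infimum over $u$ and applying (Q3), we obtain
\[ c_m\log\frac{M(\lambda r)}{\alpha M(r)}\leq\capa(f(G),f(C))
\leq K\capa(G,C)=K\capa(B(\alpha),\Bc(\lambda)). \]
The last term is finite and independent of $r$. By Lemma~\ref{growth} this is
impossible for large~$r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Let $\alpha=1/\eta$. Choose $r_0>0$ such that, for all $r\geq r_0$, the conclusion
of Proposition~\ref{sphere} holds and $M(r)\geq2r$. Let $R>R_1:=\alpha r_0$, and
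put $s_0=\eta R$ and $s_n=M^n(\eta R,f)$, so that $s_n\geq2^nr_0$. Both assertions
of the theorem follow from
\[ B(\alpha s_n)\subset T_n(R),\qquad n\geq0. \]
For $n=0$ the two sides are equal. If the inclusion holds for $n$, then
$f(B(\alpha s_n))\subset T_{n+1}(R)$ by \eqref{forward}. By
Proposition~\ref{sphere}, the set $T_{n+1}(R)$ thus contains a sphere $S(t)$ with
$t>\alpha s_{n+1}$, and by \eqref{hull} it contains $\Bc(t)$. This completes the
induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{agree}]
Let $R$ and $\rho$ be admissible, and write $A^R$ and $A^\rho$ for the sets
\eqref{defA} formed with these radii. Take $R_1$ from Theorem~\ref{cover} with
$\eta=1/2$, let $R'>\max\{R_1,2\rho\}$, and choose $k\in\N$ with
$B(R')\subset T_k(R)$. Let $(V_n)$ be either of the sequences
$V_n=\Bc(M(\rho,f^n))$ and $V_n=B(M^n(\rho,f))$, so that
\[ A'=\{x\in\R^m\colon \exists L\in\N\;\forall n\in\N\colon
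f^{n+L}(x)\notin V_n\} \]
is $A_1(f)$ or $A_2(f)$, formed with the radius~$\rho$. By \eqref{upper},
Theorem~\ref{cover} and \eqref{shift},
\[ T_n(\rho)\subset V_n\subset\Bc(M^n(\rho,f))\subset T_n(R')
\subset T_{n+k}(R),\qquad n\in\N. \]
Hence $A^R\subset A'\subset A^\rho$, where for the first inclusion we replace $L$
by $L+k$. Interchanging $R$ and $\rho$ gives $A^\rho\subset A^R$, so all these sets
are equal.
\end{proof}

\end{document}
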